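\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Coef}{{\mathfrak C}_0^{(e)}(\Lambda)}
\newcommand{\Rep}{\widehat{\mathfrak R}_0^{(e)}(\Lambda)}

\begin{document}

\begin{center}{\bf Coefficient systems on the ${\rm PGL}_2(F)$-tree and sums over half trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Grosse-Kl\"onne proved that a category of equivariant coefficient systems of level $e$ on the tree of ${\rm PGL}_2(F)$ is equivalent to a category of representations of the group of locally algebraic automorphisms of level $e$. We give a short proof. A $0$-chain with sum zero is the boundary of the $1$-chain formed by its sums over half trees, and we observe that these sums automatically have the required invariance. No property of pro-$p$-groups is used, and the theorem holds over every coefficient ring.

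\medskip
{\it Mathematics subject classification:} 22E50, 20E08, 20E42
\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $X$ be the Bruhat-Tits tree of $G={\rm PGL}_2(F)$. By the work of Schneider and Stuhler \cite{ss}, a finitely generated smooth complex representation of $G$ is the homology of the coefficient system on $X$ formed by its invariants under small enough congruence subgroups. Later treatments, such as \cite{ms} and, for general groups acting on trees, \cite{jw}, rely on projections onto these invariants. Such projections need not exist if $p$ is not invertible in the coefficient ring $\Lambda$. For $p$-torsion coefficients there is nevertheless an analogous result in level one if $F={\mathbb Q}_p$, see \cite{gkqp}.

For arbitrary $F$ and arbitrary level $e\ge1$, Grosse-Kl\"onne \cite{gk} obtained such a result by enlarging the group. He replaces $G$ by the group $\hG$ of those automorphisms of $X$ which agree with some element of $G$ on the $e$-neighbourhood of each edge. The level $e$ congruence subgroup $U_\eta$ at an edge $\eta$ is enlarged in the same way to a group $\hU_\eta$. The invariants $V^{\hU_\eta}$ of a $\hG$-representation $V$ then define an object $\hF_V$ of a category $\Coef$ of $G$-equivariant coefficient systems. Write $\Rep$ for the category of smooth $\hG$-representations generated by these invariants. (All definitions are recalled below.) Our purpose is to reprove the first main theorem of \cite{gk}, Theorem 3.5 there, in the following form (Theorem \ref{main}).

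\medskip
{\bf Theorem:} {\it For any $F$, any $e\ge1$ and any ring $\Lambda$, the functors $\cF\mapsto H_0(X,\cF)$ and $V\mapsto\hF_V$ are quasi-inverse equivalences between $\Coef$ and $\Rep$. More precisely, the natural maps
$$\cF\longrightarrow\hF_{H_0(X,\cF)}\qquad\mbox{ and }\qquad H_0(X,\hF_V)\longrightarrow V$$
are isomorphisms.}

\medskip
The essential point is the injectivity of the second map. In \cite{gk} the ring $\Lambda$ is Artinian local with residue field $k$ of characteristic $p$, and injectivity is obtained indirectly. The $\hU_\eta$-invariants of $H_0(X,\cF)$ are computed by an induction on the support of a chain. Another induction shows that $\hU_\eta$ is a pro-$p$-group. One then passes from $\Lambda$ to $k$ and uses that a non-zero kernel would contain a non-zero invariant vector.

We replace all of these steps by a formula. If $(c_w)_w$ is a $0$-chain with sum zero in $V$, attach to each oriented edge $(x,y)$ the vector
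$$b_{xy}=\sum_{w\mbox{\scriptsize\ on the side of }x}c_w=-\sum_{w\mbox{\scriptsize\ on the side of }y}c_w.$$
This is a $1$-chain with values in $V$ and boundary $(c_w)_w$. Comparing the two expressions shows that $b_{xy}$ is fixed by $\hU_{\{x,y\}}$, so it is a $1$-chain of $\hF_V$ (Proposition \ref{key}). The argument makes no use of $\Lambda$, and the description of the invariants of $H_0(X,\cF)$ becomes a consequence of the theorem.

The formula for $b_{xy}$ is the familiar one which shows that a tree is acyclic; our contribution is to apply it to $\hF_V$. The invariance is checked by cutting an automorphism along an edge. This device goes back to Tits \cite{tits}, is developed for groups defined by local conditions by Banks, Elder and Willis \cite{bew}, and also occurs in \cite[Lemma 3.4]{gk}. The action of $\hG$ on $H_0(X,\cF)$ and the formal Lemma \ref{formal} are taken from \cite{gk}. Lemma \ref{groups} is a form of an identity used in the proof of \cite[Theorem 3.5(a)]{gk}, and the matrix factorization behind it is the rank one case of \cite[Proposition I.3.1]{ss}. We prove all of these, so that only the description of $X$ by lattices is assumed.

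The second main theorem of \cite{gk}, on Hecke modules, is a separate assertion. In the final section, which plays no role in the proof, we note that the theorem above and a construction of Sheth \cite{sheth} contradict it when $p>3$ and the residue field of $F$ is not ${\mathbb F}_p$.

\section{Coefficient systems}

Let ${\mathcal O}$ be the ring of integers of $F$, with maximal ideal $\fp$ and residue field $k_F$. We write $X^0$ and $X^1$ for the sets of vertices and edges of $X$, and regard $G={\rm PGL}_2(F)$ as a subgroup of ${\rm Aut}(X)$. It is transitive on oriented edges. Vertices are homothety classes $[L]$ of lattices in $F^2$, and any geodesic $x_0,\ldots,x_n$ is given in a suitable basis by $x_i=[{\mathcal O}\oplus\fp^i]$, see \cite[II.1]{serre}. We fix an edge $\sigma=\{x_+,x_-\}$, a ring $\Lambda$ and a level $e\ge1$, which we mostly omit from the notation.

For $x=[L]\in X^0$ let $Z(x)$ be the set of vertices at distance at most $e$ from $x$, and let $U_x$ be its pointwise stabilizer in $G$. Then $U_x$ is the image of $1+\fp^e{\rm End}(L)$. Indeed, the vertices at distance $e$ from $x$ correspond to the free rank one summands of $L/\fp^eL$, and only scalars preserve all of these. For $\eta=\{x,y\}\in X^1$ put
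$$Z(\eta)=Z(x)\cup Z(y),\qquad\qquad U_\eta=\langle U_x,U_y\rangle.$$
The groups $U_x$ and $U_\eta$ are the images in $G$ of the groups $U_x^{(e)}$ and $U_\eta^{(e)}$ of \cite{gk}.

\medskip
{\bf Definition:} A coefficient system $\cF$ consists of $\Lambda$-modules $\cF(\tau)$ for $\tau\in X^0\cup X^1$ and linear transition maps $r^\eta_x:\cF(\eta)\to\cF(x)$ for $x\in\eta$. The module $H_0(X,\cF)$ is the quotient of $\bigoplus_{x\in X^0}\cF(x)$ by the submodule of {\it boundaries}, that is, of finite sums of elements
$$r^\eta_x(f)-r^\eta_y(f),\qquad \eta=\{x,y\}\in X^1,\quad f\in\cF(\eta).$$
The system is $G$-equivariant if $G$ acts on it by linear maps $g:\cF(\tau)\to\cF(g\tau)$ commuting with the transition maps.

\medskip
{\bf Definition:} $\Coef$ is the category of $G$-equivariant coefficient systems $\cF$ such that

(C1) $U_\tau$ acts trivially on $\cF(\tau)$, for all $\tau\in X^0\cup X^1$,

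(C2) $r^\eta_x$ maps $\cF(\eta)$ isomorphically onto $\cF(x)^{U_\eta}$, for all $x\in\eta\in X^1$,

(C3) $\cF(x)=\sum_{\eta\ni x}r^\eta_x(\cF(\eta))$, for all $x\in X^0$.

\medskip
Condition (C3) says that any one of the summands generates $\cF(x)$ under the stabilizer of $x$.

\begin{lem}\label{formal}
(a) If all transition maps of a coefficient system $\cF$ are injective, then so are the maps $\cF(x)\to H_0(X,\cF)$ for $x\in X^0$.

(b) If $\cF\subset\cG$ is an inclusion in $\Coef$ and $H_0(X,\cF)\to H_0(X,\cG)$ is surjective, then $\cF=\cG$.
\end{lem}

{\sc Proof:} (a) A non-zero boundary comes from non-zero elements $f_\eta\in\cF(\eta)$ indexed by the edges of a finite non-empty forest. This forest has at least two leaves, and the boundary has a non-zero component at each of them. So it does not lie in a single $\cF(x)$.

(b) If $f\in\cG(\eta)$ and $r^\eta_x(f)\in\cF(x)$, then $r_x^\eta(f)\in\cF(x)^{U_\eta}$, hence $f\in\cF(\eta)$ by (C2). Thus $\cG/\cF$ has injective transition maps. As $H_0(X,\cG/\cF)=0$, part (a) gives $\cG/\cF=0$.\hfill$\Box$

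\section{Locally algebraic automorphisms of the tree}

{\bf Definition:} For a subgroup $H$ of $G$, let $\widehat H$ consist of all $g\in{\rm Aut}(X)$ which, on each of the sets $Z(\mu)$ with $\mu\in X^1$, agree with some element of $H$ (depending on $\mu$).

\medskip
Since $gZ(\mu)=Z(g\mu)$, this is a group containing $H$. In particular we obtain groups $\hU_x\subset\hU_\eta\subset\hG$ for $x\in\eta\in X^1$. The last two are the groups $\hU^{(e)}_\eta$ and $\hG^{(e)}$ of \cite{gk}.

\begin{lem}\label{groups}
(a) $\hU_x$ is the pointwise stabilizer of $Z(x)$ in $\hG$.

(b) For $\eta=\{x,y\}\in X^1$ we have $\hU_\eta=U_\eta\hU_x=\langle\hU_x,\hU_y\rangle$.
\end{lem}

{\sc Proof:} (a) Clearly $\hU_x$ fixes $Z(x)$ pointwise. Conversely, let $u\in\hG$ do so. Every edge is the last edge of a geodesic $x=x_0,x_1,\ldots,x_n$, and $u$ agrees with $1\in U_x$ on $Z(x_0)$. It therefore suffices to show: if $u$ agrees with some $h\in U_x$ on $Z(x_i)$, then it agrees with an element of $U_x$ on $Z(x_i)\cup Z(x_{i+1})$.

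Choose $g\in G$ agreeing with $u$ on $Z(x_i)\cup Z(x_{i+1})$, so that $h^{-1}g\in U_{x_i}$. In a basis with $x_j=[{\mathcal O}\oplus\fp^j]$ for all $j$, the group $U_{x_j}$ is the image of
$$\begin{pmatrix}1+\fp^e&\fp^{e-j}\\ \fp^{e+j}&1+\fp^e\end{pmatrix}.$$
Hence the factorization
$$\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}1&0\\c/a&1\end{pmatrix}\begin{pmatrix}a&b\\0&d-bc/a\end{pmatrix}$$
gives $h^{-1}g=lt$ with $l\in U_{x_0}$ and $t\in U_{x_i}\cap U_{x_{i+1}}$. The element $hl=gt^{-1}$ is as required.

(b) Any $g\in\hU_\eta$ agrees on $Z(\eta)$ with some $h\in U_\eta$, and then $h^{-1}g\in\hU_x$ by (a). Thus $\hU_\eta\subset U_\eta\hU_x\subset\langle\hU_x,\hU_y\rangle\subset\hU_\eta$.\hfill$\Box$

\medskip
{\bf Definition:} For a $\Lambda[\hG]$-module $V$ let $\hF_V$ be the coefficient system of submodules
$$\hF_V(\eta)=V^{\hU_\eta},\qquad\qquad\hF_V(x)=\sum_{\eta\ni x}V^{\hU_\eta}\ \subset\ V^{\hU_x},$$
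with the inclusions as transition maps. It is $G$-equivariant because $g\hU_\eta g^{-1}=\hU_{g\eta}$ for $g\in G$. Summation in $V$ defines a map $\varepsilon_V:H_0(X,\hF_V)\to V$.

\begin{pro}\label{key}
The map $\varepsilon_V$ is injective for every $\Lambda[\hG]$-module $V$.
\end{pro}

{\sc Proof:} Let $c=(c_w)_w\in\bigoplus_{w\in X^0}\hF_V(w)$ satisfy $\sum_wc_w=0$ in $V$. For adjacent vertices $x,y$ let $X_{xy}$ be the set of vertices nearer to $x$ than to $y$, and put
$$b_{xy}=\sum_{w\in X_{xy}}c_w\ \in V.$$
Then $b_{xy}=-b_{yx}$. In particular, $b_{xy}=0$ unless $\{x,y\}$ is one of the finitely many edges separating two vertices in the support of $c$.

\medskip
{\it Claim: $b_{xy}$ belongs to $\hF_V(\{x,y\})$.}

\medskip
By symmetry and Lemma \ref{groups}(b) it is enough to show that every $u\in\hU_x$ fixes $b_{yx}$. As $u$ fixes $x$ and $y$, there is an automorphism $u'$ of $X$ which is the identity on $X_{xy}$ and equals $u$ on $X_{yx}$. Both $u$ and $u'$ are the identity on $Z(x)$, and every path from one half tree to the other passes through $x$. Therefore
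\begin{align*}
u'&=1\quad\mbox{ on }Z(w)\quad\mbox{ for }w\in X_{xy},\\
u'&=u\quad\mbox{ on }Z(w)\quad\mbox{ for }w\in X_{yx}\cup\{x\}.
\end{align*}
Each edge is contained in $X_{xy}$ or in $X_{yx}\cup\{x\}$, so $u'\in\hG$. Since $c_w$ is fixed by $\hU_w$, Lemma \ref{groups}(a) gives $u'c_w=c_w$ for $w\in X_{xy}$ and $u'c_w=uc_w$ for $w\in X_{yx}$. Hence
$$u\,b_{yx}=u'b_{yx}=-u'b_{xy}=-b_{xy}=b_{yx},$$
which proves the claim.

As $y$ runs through the neighbours of $x$, the sets $X_{yx}$ partition $X^0-\{x\}$. Thus $c_x=-\sum_yb_{yx}=\sum_yb_{xy}$ for every $x$. This says that
$$c=\sum_{\eta=\{x,y\}\in X^1}\big(r^\eta_x(b_{xy})-r^\eta_y(b_{xy})\big),$$
where each term is independent of the ordering of $x$ and $y$. So $c$ is a boundary.\hfill$\Box$

\medskip
Let $\cF\in\Coef$. For $g\in\hG$ and $f\in\cF(x)$ put $gf=g'f\in\cF(gx)$, where $g'\in G$ agrees with $g$ on $Z(x)$. By (C1) the choice of $g'$ is irrelevant. If $h'$ agrees with $h$ on $Z(x)$ and $g'$ agrees with $g$ on $Z(hx)$, then $g'h'$ agrees with $gh$ on $Z(x)$. So we have defined an action of $\hG$ on $\bigoplus_x\cF(x)$. It preserves boundaries, because a single $g'$ serves for both vertices of an edge. Thus $H_0(X,\cF)$ is a $\Lambda[\hG]$-module, functorially in $\cF$.

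\medskip
{\bf Definition:} $\Rep$ is the category of $\Lambda[\hG]$-modules $V$ which are generated by $V^{\hU_\sigma}$ and in which every vector has an open stabilizer in $\hU_\sigma$. Here $\hU_\sigma$ carries the profinite topology of pointwise convergence on $X^0$.

\begin{satz}\label{main}
Let $\cF\in\Coef$ and $V\in\Rep$.

(a) We have $\hF_V\in\Coef$ and $H_0(X,\cF)\in\Rep$.

(b) The natural maps $\varepsilon_V:H_0(X,\hF_V)\to V$ and $\iota_\cF:\cF\to\hF_{H_0(X,\cF)}$ are isomorphisms in $\Rep$ and in $\Coef$, respectively.

(c) The two functors are quasi-inverse equivalences, and there is a natural bijection
$${\rm Hom}_{\Rep}(H_0(X,\cF),V)\cong{\rm Hom}_{\Coef}(\cF,\hF_V).$$
\end{satz}

{\sc Proof:} (a) The system $\hF_V$ satisfies (C1) and (C3) by construction. It satisfies (C2) because a vector in $\hF_V(x)^{U_\eta}$ is fixed by $U_\eta\hU_x=\hU_\eta$.

An element of $\hG$ fixing the finite set $Z(x)$ pointwise acts trivially on $\cF(x)$, so every vector in $H_0(X,\cF)$ has an open stabilizer. For $x\in\eta$, each element of $\hU_\eta$ acts on $\cF(x)$ like an element of $U_\eta$. Hence
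\begin{gather}
\mbox{the image of $\cF(\eta)$ in $H_0(X,\cF)$ is fixed by $\hU_\eta$.}\label{fixed}
\end{gather}
By (C3) these images span $H_0(X,\cF)$, and they are the $G$-translates of the image of $\cF(\sigma)$. So $H_0(X,\cF)\in\Rep$.

(b) If $g\in\hG$ and $g'\in G$ agree on $Z(x)$, then $g^{-1}g'$ lies in $\hU_x$, so $g$ and $g'$ have the same effect on the submodule $\hF_V(x)$ of $V$. Thus $\varepsilon_V$ is $\hG$-equivariant. It is surjective since its image contains $V^{\hU_\sigma}$, and injective by Proposition \ref{key}.

Put $W=H_0(X,\cF)$. By (\ref{fixed}) and (C3), the maps $\cF(\tau)\to W$ define a morphism $\iota_\cF:\cF\to\hF_W$. It is injective by (C2) and Lemma \ref{formal}(a). The composite $\varepsilon_W\circ H_0(X,\iota_\cF)$ sends the class of any $f\in\cF(x)$ to itself, so $H_0(X,\iota_\cF)=\varepsilon_W^{-1}$. By Lemma \ref{formal}(b), $\iota_\cF$ is an isomorphism.

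(c) The maps in (b) are natural in $V$ and $\cF$, so the functors are quasi-inverse. The bijection sends $\varphi$ to $\hF_\varphi\circ\iota_\cF$.\hfill$\Box$

\medskip
{\bf Remark:} The signs in \cite{gk} are placed differently. There the boundaries are the sums of elements $r^\eta_x(f)+r^\eta_y(f)$, and the transition map $r_x^\eta$ of $\hF_V$ is the inclusion multiplied by $s(x)=(-1)^{d(x,x_+)}$, where $d$ is the distance. The sign $\chi(g)=s(gx)s(x)$ does not depend on $x$, and is a character of $G$ trivial on vertex stabilizers. Multiply each $r^\eta_x$ by $s(x)$, and the action of each $g$ on the edge modules by $\chi(g)$. This is an involution of $\Coef$ which interchanges the two versions of both functors. Hence Theorem \ref{main} holds in either convention, and contains all parts of \cite[Theorem 3.5]{gk}.

\section{A remark on the pro-$p$-Iwahori Hecke algebra}

Let $e=1$ and $\Lambda=\overline{\mathbb F}_p$. According to \cite[Corollary 4.6]{gk}, if $V\in\Rep$ is irreducible and $V^{\hU_\sigma}$ is finite dimensional, then $V^{\hU_\sigma}$ is a simple module over the pro-$p$-Iwahori Hecke algebra of ${\rm GL}_2(F)$. The finite dimensional simple modules over this algebra have dimension at most two, by Vign\'eras \cite{vig}. The following shows that the corollary needs a restriction on $F$.

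\begin{pro}
Suppose that $p>3$ and $|k_F|=p^f$ with $f>1$. Then there is an irreducible $V\in\widehat{\mathfrak R}_0^{(1)}(\overline{\mathbb F}_p)$ with $4\le\dim V^{\hU_\sigma}<\infty$.
\end{pro}

{\sc Proof:} Let $K_0$ and $K_1$ be the stabilizers of $x_+$ and $\sigma$ in ${\rm GL}_2(F)$. We inflate representations of ${\rm GL}_2(k_F)$ to $K_0$, letting a fixed uniformizer act trivially. Let
$$\rho=\bigotimes_{j=0}^{f-1}\big({\rm Sym}^{r_j}\,\overline{\mathbb F}_p^{\,2}\big)^{{\rm Frob}^j}\otimes{\det}^m,\qquad 1\le r_j\le p-3.$$
Sheth \cite[Theorem 1.6 and its proof, Lemma 2.2]{sheth} constructs a finite dimensional representation $D_0\supset\rho$ of ${\rm GL}_2(k_F)$ whose space $D_1$ of pro-$p$-Iwahori invariants has dimension at least $4$, and an extension to $K_1$ of the action of $K_0\cap K_1$ on $D_1$, with the following property:

\medskip
$(*)$ If $W\subset D_0$ is a non-zero $K_0$-submodule and $W\cap D_1$ is $K_1$-stable, then $W=D_0$.

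\medskip
Take all $r_j=2$ and $m=-\sum_{j=0}^{f-1}p^j$, so that the center acts trivially on $\rho$. Apply $(*)$ to the invariants of the center, and to the $K_0$-span of $D_1$. It shows that the center acts trivially on $D_0$ and that $D_1$ generates $D_0$. Therefore the equivariant coefficient system $\cF$ with $\cF(x_+)=D_0$ and $\cF(\sigma)=D_1$ attached to these data (see \cite[Section 5]{pas}) belongs to ${\mathfrak C}_0^{(1)}(\overline{\mathbb F}_p)$. By Theorem \ref{main}, $V=H_0(X,\cF)$ contains $D_0$ and satisfies $V^{\hU_\sigma}=D_1$.

Let $V'$ be a proper subrepresentation of $V$. As $D_0$ generates $V$, property $(*)$ gives $V'\cap D_0=0$. So $\cF\to\hF_{V/V'}$ is injective. By Theorem \ref{main} the map it induces on $H_0$ is identified with the surjection $V\to V/V'$. Lemma \ref{formal}(b) shows that it is an isomorphism, hence $V'=0$.\hfill$\Box$

\end{document}
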